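\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{question}[theorem]{Question}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{convention*}{Convention}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\scl}{scl}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\SU}{SU}

\title[Quasi-morphisms and foliations]{Quasi-morphisms on groups of leaf-preserving diffeomorphisms}
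\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct infinitely many independent quasi-morphisms on the identity component of the group of leaf-preserving diffeomorphisms of a flat bundle over a closed oriented hyperbolic surface, whenever the holonomy preserves a strongly ergodic probability measure. This gives a minimal foliation by planes for which that group is not uniformly perfect. The uniform perfectness problem raised by Michalik and Rybicki thus has a negative answer even when the leaves carry no topology. We also find surface diffeomorphisms whose stable commutator length stays bounded away from zero in every cover of an expander family. The proofs use an action on a hyperbolic graph built from leafwise curves.
\end{abstract}

\maketitle

\section{Introduction}

Many transformation groups are perfect, and one would like to know which of them are \emph{uniformly} perfect, meaning that a bounded number of commutators suffices to write every element. An unbounded quasi-morphism rules this out. For the identity component $\Diff_0(M)$ of the diffeomorphism group of a closed manifold, uniform perfectness holds for spheres and in all dimensions other than two and four, by work of Burago--Ivanov--Polterovich \cite{BIP} and Tsuboi \cite{Tsu1,Tsu2}. Bowden--Hensel--Webb \cite{BHW} showed that it fails for oriented surfaces of positive genus. Further quasi-morphisms for surfaces are constructed in \cite{Boke,JL}.

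Much less is known in the presence of a foliation. Given a smooth foliation $\F$ of a closed manifold $M$, let $\Diff_0(M,\F)$ be the group of diffeomorphisms that are isotopic to the identity through diffeomorphisms taking each leaf to itself. Rybicki \cite{Ryb} proved that this group is perfect, and Michalik--Rybicki \cite{MR} raised the problem of whether it is uniformly perfect.

Compact leaves give obstructions. If a leaf is a closed oriented surface of positive genus, then one can restrict to it and apply \cite{BHW}. For one-dimensional foliations of the torus, Fukui \cite{Fuk} showed that the group is uniformly perfect exactly when there is no compact leaf. (See \cite{FY} for related results on fibre bundles.) This leads to the following case of the problem.

\begin{question}\label{q:main}
Is $\Diff_0(M,\F)$ uniformly perfect when $\F$ has no compact leaf? Is this true at least when every leaf is dense and diffeomorphic to Euclidean space?
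\end{question}

In the second situation the diffeomorphism group of a leaf offers no obstruction, as $\Diff_0(\R^n)$ has no unbounded quasi-morphisms \cite{LM}. We show that the answer is nevertheless negative, because of the transverse dynamics.

Let $S$ be a closed oriented surface of genus at least two, with fundamental group $\Gamma$ and universal cover $\HH$. An action of $\Gamma$ on a compact metrisable space $Y$ has a \emph{suspension} $M=\Gamma\backslash(\HH\times Y)$, whose leaves are the images of the planes $\HH\times\{y\}$. Isotopies of $S$ lift to the leaves, so $\Diff_0(S)$ is a subgroup of the group $\Homeo_0(M,\F)$ of homeomorphisms isotopic to the identity along the leaves. An invariant probability measure on $Y$ is \emph{strongly ergodic} if it has no non-trivial sequence of almost invariant sets. For example, this holds when the action has a spectral gap.

\begin{theorem}\label{thm:main}
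Suppose that $\Gamma$ preserves a strongly ergodic Borel probability measure on $Y$. Then $\Homeo_0(M,\F)$ has infinitely many homogeneous quasi-morphisms whose restrictions to $\Diff_0(S)$ are linearly independent. In particular, for a smooth action on a closed manifold $Y$, the space of homogeneous quasi-morphisms on $\Diff_0(M,\F)$ is infinite dimensional.
\end{theorem}

When $Y$ is a point this is the theorem of \cite{BHW} in genus at least two. A dense arithmetic subgroup of $\SO(3)$ gives the answer to Question~\ref{q:main}.

\begin{corollary}\label{cor:planes}
There is a real-analytic foliation $\F$ of a closed $5$-manifold $M$, all of whose leaves are dense planes, such that $\Diff_0(M,\F)$ is not uniformly perfect and has unbounded fragmentation norm.
\end{corollary}

Our estimates depend on the action only through its rate of expansion, so they also say something new about finite covers. Fix a finite generating set $K_0$ of $\Gamma$. Call a connected finite cover of $S$ with fibre $Y$ \emph{$\kappa$-expanding} if $|K_0A\setminus A|\geq\kappa|A|$ whenever $A\subset Y$ and $|A|\leq|Y|/2$.

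\begin{theorem}\label{thm:covers}
For every $\kappa>0$ there are $w\in\Diff_0(S)$ and $c>0$ with the following property. For every $\kappa$-expanding cover $S'\to S$, the lift of $w$ to $\Diff_0(S')$ has stable commutator length at least $c$, even in $\Homeo_0(S')$.
\end{theorem}

\subsection*{Outline of the proof}
As in \cite{BHW}, we let the group act on curves rather than on their isotopy classes, and we obtain quasi-morphisms from an action on a hyperbolic graph by the method of Bestvina--Fujiwara \cite{BF}. In \cite{BHW} hyperbolicity is deduced from that of curve graphs of finite-type surfaces. Our curves are infinite families of lines in each leaf, and we argue directly.

\subsection*{Heights of leafwise curves}
We choose a rectangle $R\subset\HH$ and a diffeomorphism $f\in\Diff_0(S)$ whose lift stretches $R$ across many of its deck translates. For a leafwise curve, we record the probability that it crosses $f^nR$ horizontally, and the probability that it does so vertically. A percolation argument shows that these cannot both be small at consecutive levels. Strong ergodicity then forces a sharp transition from one behaviour to the other. The level at which this happens is the \emph{height} of the curve.

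\subsection*{From heights to hyperbolicity}
The main step is Proposition~\ref{prop:nosquare}, which says that two translates of the height function cannot vary independently. Its proof splices two curves together at a bounded number of points per unit volume, in the spirit of the bicorn curves of Przytycki--Sisto \cite{PS}. The height functions therefore define walls that never cross, and counting nested walls gives a hyperbolic metric. This last device comes from work of Genevois \cite{Gen} and Petyt--Spriano--Zalloum \cite{PSZ}. Finally, we tell axes apart using the number of intersections per unit volume, which the group preserves.

\subsection*{Further directions}
We do not classify the foliations with uniformly perfect group. The argument uses both the invariant measure and its strong ergodicity, and we do not know whether the expansion hypothesis can be removed from Theorem~\ref{thm:covers}.

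\section{Background}\label{sec:bg}

\subsection{Hyperbolic spaces}
We write $\langle p,q\rangle_o=\frac12(d(o,p)+d(o,q)-d(p,q))$. A metric space is \emph{$\delta$-hyperbolic} if
\[\langle p,r\rangle_o\geq\min\{\langle p,q\rangle_o,\langle q,r\rangle_o\}-\delta\]
for all $o,p,q,r$. We use the stability of quasi-geodesics in hyperbolic graphs freely \cite[Chapter~III.H]{BH}. An isometry is \emph{hyperbolic} if it translates along an invariant bi-infinite quasi-geodesic, called a \emph{quasi-axis}.

\begin{lemma}\label{lem:hull}
Let a group act isometrically on a $\delta$-hyperbolic metric space $X$ with integer distances. Then $X$ embeds isometrically and equivariantly in a connected graph whose hyperbolicity constant depends only on $\delta$.
\end{lemma}

\begin{proof}
The injective hull of $X$ is a geodesic space containing $X$. It is hyperbolic with the same constant, and isometries of $X$ extend uniquely to it \cite[Propositions~1.3 and~3.7]{Lang}. Join two points of the hull by an edge if their distance is at most one. Distances in this graph are those of the hull, rounded up.
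\end{proof}

We also need the standard local-to-global principle for broken geodesics; see \cite[Chapter~5]{GH}.

\begin{lemma}\label{lem:broken}
Given $\delta$ and $C$ there is $C'$ such that the following holds in every $\delta$-hyperbolic graph. Suppose that the sides of a broken geodesic have length at least $C'$, and that at each corner the two neighbouring corners have Gromov product at most $C$. Then it is a $C'$-quasi-geodesic, and the total length of any $j$ consecutive sides exceeds the distance between their endpoints by at most $C'j$.
\end{lemma}

\subsection{Quasi-morphisms}\label{sec:qm}
A function $\varphi\colon G\to\R$ is a \emph{quasi-morphism} if its \emph{defect} $D(\varphi)=\sup_{g,h}|\varphi(gh)-\varphi(g)-\varphi(h)|$ is finite. It is \emph{homogeneous} if it is a homomorphism on each cyclic subgroup. The homogenisation $\lim_n\varphi(g^n)/n$ has defect at most $2D(\varphi)$. A homogeneous quasi-morphism is bounded by its defect on commutators, so it vanishes if $G$ is uniformly perfect. For $g\in[G,G]$ it satisfies
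\begin{equation}\label{eq:bavard}
|\varphi(g)|\leq 2D(\varphi)\scl(g),
\end{equation}
where $\scl$ denotes stable commutator length. See \cite{Cal} for these facts.

Suppose now that $G$ acts on a $\delta$-hyperbolic graph.

\begin{theorem}[{\cite[Theorem~1 and its proof]{BF}}]\label{thm:BF}
Let $g_1,g_2\in G$ be hyperbolic, with $C$-quasi-axes $A_1,A_2$. There is $B_0=B_0(C,\delta)$ with the following property. If some segment of $A_1$ has no $G$-translate in the $B_0$-neighbourhood of $A_2$, then $G$ has infinitely many homogeneous quasi-morphisms whose restrictions to $\langle g_1,g_2\rangle$ are linearly independent.
\end{theorem}

\noindent For $B_0$ large the hypothesis gives $g_1\nsim g_2$ in the notation of \cite{BF}. It also prevents $A_1$ and $A_2$ from having asymptotic rays, which is the other assumption made there.

For Theorem~\ref{thm:covers} we need the underlying construction. Let $\sigma$ be an oriented edge path, $\omega$ a positive integer with $|\sigma|\geq2\omega$, and $o$ a vertex. Put
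\[c_\sigma(g)=d(o,go)-\min_\pi\big(|\pi|-\omega|\pi|_\sigma\big).\]
Here $\pi$ runs over the edge paths from $o$ to $go$, and $|\pi|_\sigma$ is the largest number of non-overlapping translates of $\sigma$ in $\pi$.

\begin{lemma}[{\cite[Lemma~3.3 and Proposition~3.10]{Fuj}; see also \cite{BF}}]\label{lem:fuj}
A path attaining the minimum is a $(2,4\omega)$-quasi-geodesic. The function $c_\sigma-c_{\sigma^{-1}}$ is a quasi-morphism whose defect is bounded in terms of $\delta$ and $\omega$.
\end{lemma}

\subsection{Suspensions}
From now on $\Gamma$ acts on the compact metrisable space $Y$, preserving a strongly ergodic Borel probability measure $\mu$. Thus any sequence of measurable sets with $\mu(\gamma A_n\triangle A_n)\to0$ for all $\gamma\in\Gamma$ satisfies $\mu(A_n)(1-\mu(A_n))\to0$. We give $S$ a hyperbolic metric, so that $\HH$ is the hyperbolic plane.

Let $G=\Homeo_0(M,\F)$ be the group of time-one maps of isotopies of $M$ that start at the identity and keep every point in its leaf. Such an isotopy lifts $\Gamma$-equivariantly to $\HH\times Y$. The $Y$-coordinate of a trajectory stays in a countable set and is therefore constant. So each $g\in G$ has an equivariant lift of the form
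\[(p,y)\mapsto(g_y(p),y).\]
This lift is unique. Indeed, two of them differ by a continuous map $Y\to\Gamma$ that is equivariant for conjugation. Its image is finite, whereas every non-trivial conjugacy class of $\Gamma$ is infinite.

We identify $g$ with its lift. By compactness, the \emph{displacement} $\sup_{p,y}d_\HH(p,g_y(p))$ is finite. Subdividing isotopies shows that $G$ is generated by elements of arbitrarily small displacement. An element of $\Diff_0(S)$ acts on every plane $\HH\times\{y\}$ by its unique lift commuting with $\Gamma$, which we denote by the same letter.

\section{Crossing rectangles}\label{sec:rect}

\subsection{Two trees and two arcs}\label{sec:setup}
Choose simple closed geodesics $\alpha_1,\beta_1,\alpha_2,\beta_2$ on $S$ such that $\alpha_i$ meets $\beta_i$ once and all other pairs are disjoint. Let $T_i\subset\HH$ be a component of the preimage of $\alpha_i\cup\beta_i$, and let $o_i$ be one of its branch points. Then $T_i$ is the Cayley tree of a free subgroup $\langle a_i,b_i\rangle<\Gamma$, where $a_i$ and $b_i$ correspond to $\alpha_i$ and $\beta_i$. It is quasi-isometrically embedded in $\HH$.

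An \emph{$\alpha_i$-geodesic} is a bi-infinite geodesic of the tree $T_i$ through $a_i^{-1}o_i$, $o_i$ and $a_io_i$. An \emph{$\alpha_i$-line} is a path $\R\to\HH$, not necessarily embedded, whose two ends converge to the two endpoints of an $\alpha_i$-geodesic. We define \emph{$\beta_i$-geodesics} and \emph{$\beta_i$-lines} likewise. An $\alpha_i$-geodesic and a $\beta_i$-geodesic meet only at $o_i$, where they cross, so their endpoints are linked in $\partial\HH$. Consequently
\begin{equation}\label{eq:link}
\text{every $\alpha_i$-line meets every $\beta_i$-line.}
\end{equation}
Moving a line by a bounded distance preserves its type.

Let $\Theta$ be the $1$-skeleton of a smooth triangulation of $S$ that contains the four curves. For each edge of $\Theta$ take a closed subarc omitting only tiny neighbourhoods of its ends. For each vertex take an arc of a small circle around it that crosses the arcs of all incident edges. The edge arcs are pairwise disjoint, so they lie in a single smoothly embedded arc $s$. Likewise the vertex arcs lie in a smoothly embedded arc $u$. We put $s$ and $u$ in general position.

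Choose lifts $\tilde s,\tilde u\subset\HH$ that meet, and set
\[K=\{\gamma\in\Gamma:\tilde u\cap\gamma\tilde s\neq\emptyset\}.\]
This is a finite set containing $1$. Since $s\cup u$ is connected and carries $\pi_1(S)$, its preimage is connected, and hence $K$ generates $\Gamma$. As $\Gamma$ is infinite, it follows that $|K^n|\to\infty$.

A \emph{cell} is a vertex or an edge of the preimage of $\Theta$ in $\HH$. Each cell $e$ has a corresponding lifted arc $\rho_e$. It lies in a translate of $\tilde u$ if $e$ is a vertex, and in a translate of $\tilde s$ if $e$ is an edge.

\subsection{Strips}\label{sec:strips}
A \emph{rectangle} is a smoothly embedded square, with its two horizontal and two vertical sides marked. A \emph{horizontal crossing} is a path in the rectangle joining the vertical sides, and a \emph{vertical crossing} is one joining the horizontal sides. Any horizontal crossing meets any vertical crossing.

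Thicken $\tilde s$ and $\tilde u$ to thin rectangles $R_0$ and $R_1$ containing them in their interiors. We declare the long sides of $R_0$ to be vertical and those of $R_1$ to be horizontal. The $\Gamma$-translates of $R_0$ and $R_1$ are called \emph{strips}, and the corresponding translates of $\tilde s$ and $\tilde u$ are their \emph{cores}. A strip is fibred by short \emph{cross-sections}, and it can be crossed \emph{lengthwise} or \emph{widthwise}. For a cell $e$, let $\Sigma_e$ be the strip whose core contains $\rho_e$, and let $P_e$ be the union of the cross-sections of $\Sigma_e$ that meet $\rho_e$. Using thin strips and product coordinates near $s\cap u$, we arrange the following.
\begin{enumerate}
\item[(S1)] The translates of $R_0$ are pairwise disjoint, and so are those of $R_1$.
\item[(S2)] Translates of $R_0$ and $R_1$ meet in disjoint \emph{squares}, one for each intersection point of their cores. Each square is a union of cross-sections of either strip. The core and the long sides of each strip meet the square in cross-sections of the other.
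\item[(S3)] If $e$ and $e'$ are incident, then every lengthwise crossing of $P_e$ meets every lengthwise crossing of $P_{e'}$.
\item[(S4)] If $e$ lies over $\alpha_1\cup\beta_1$ and $e'$ over $\alpha_2\cup\beta_2$, then $P_e\cap P_{e'}=\emptyset$.
\end{enumerate}

By the disc theorem there is $f\in\Diff_0(S)$ whose lift carries $R_0$ to $R_1$ and vertical sides to vertical sides: shrink the image of $R_0$ in $S$, move it along a path in the appropriate homotopy class, and expand it again. Put $R_n=f^nR_0$ for $n\in\Z$. The translates of each $R_n$ are pairwise disjoint.

A lengthwise crossing of a strip crosses each of its squares. Applying this repeatedly, we obtain the following for $r\geq0$ and $\gamma\in K^r$.
\begin{equation}\label{eq:markov}
\begin{gathered}
\text{A horizontal crossing of $R_{n+r}$ contains one of $\gamma R_n$.}\\
\text{A vertical crossing of $R_n$ contains one of $\gamma^{-1}R_{n+r}$.}
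\end{gathered}
\end{equation}

\begin{lemma}\label{lem:push}
Let $\mathcal S$ be a set of strips, and let $q\colon\R\to\HH$ be a proper path no subpath of which crosses a member of $\mathcal S$ widthwise. Then some path at bounded distance from $q$ avoids the cores of all members of $\mathcal S$.
\end{lemma}

\begin{proof}
Write $\Sigma\in\mathcal S$ as $[-1,1]\times[-2,2]$, with core $\{0\}\times[-1,1]$ and cross-sections $[-1,1]\times\{p_2\}$. Only finitely many components $I$ of $q^{-1}(\Sigma)$ have $q(I)$ meeting the core. Each is a compact interval whose endpoints map to $\partial\Sigma$. By hypothesis $q(I)$ misses one of the long sides, say $\{-1\}\times[-2,2]$. On $I$ we compose $q$ with
\[(p_1,p_2)\mapsto\big(\max\{p_1,\min\{1,3-2|p_2|\}\},\,p_2\big).\]
This map fixes the other three sides pointwise, preserves each cross-section, and has image disjoint from the core.

First do this for all translates of $R_0$ in $\mathcal S$, which are disjoint. By (S2), this does not change the times at which the path lies in a given translate of $R_1$, or on a given long side of it. So no widthwise crossing of such a strip is created, and we can repeat the procedure for the translates of $R_1$ in $\mathcal S$. By (S2) again, the second step creates no intersection with the cores treated in the first. Each point is moved at most twice, each time within a strip.
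\end{proof}

\subsection{Percolation}
The next lemma is a form of the fact that an invariant percolation of high density on a regular tree has infinite clusters \cite{AL,Hag}. We include a proof.

\begin{lemma}\label{lem:perc}
There is $\eps\in(0,1/4)$, depending only on $\Theta$, with the following property. Let $i\in\{1,2\}$. For each cell $e$ over $\alpha_i\cup\beta_i$ let $A_e\subset Y$ be measurable, with $A_{\gamma e}=\gamma A_e$ and $\mu(A_e)\geq1-\eps$. Call $e$ \emph{open for $y$} if $y\in A_e$. Then for all $y$ in a set of measure greater than $1/2$, some $\alpha_i$-geodesic consists of open cells. The same holds for $\beta_i$-geodesics.
\end{lemma}

\begin{proof}
We drop the index $i$. Let $E_0$ be the union of the sets $Y\setminus A_e$ over the cells $e$ in $[o,ao]\cup[o,bo]\subset T$. Then $\mu(E_0)\leq c_0\eps$, where $c_0$ bounds the number of these cells. Let $E_{n+1}$ consist of $E_n$ together with all $y$ such that $\gamma y\in E_n$ for at least three $\gamma\in\{a^{\pm1},b^{\pm1}\}$. Put $E=\bigcup_nE_n$ and $r(y)=\inf\{n:y\in E_n\}$, and let
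\[D_\gamma=\{y\in E:r(\gamma y)<r(y)\}.\]
Every point of $E\setminus E_0$ lies in at least three of these four sets. On the other hand, $D_\gamma$ and $\gamma^{-1}D_{\gamma^{-1}}$ are disjoint subsets of $E$. Therefore
\[3\big(\mu(E)-\mu(E_0)\big)\leq\sum_\gamma\mu(D_\gamma)\leq2\mu(E),\]
and $\mu(E)\leq3c_0\eps$. Choose $\eps<1/(18c_0)$.

Given $y$, call a branch point $\gamma o$ of $T$ \emph{good} if $\gamma^{-1}y\notin E$. Each good branch point has at least two good neighbours, and the segment between two adjacent good branch points consists of open cells. With probability greater than $1/2$, the three points $a^{-1}o$, $o$ and $ao$ are good. The path through them then extends in both directions through good points without backtracking. The argument for $b$ is identical.
\end{proof}

We fix this $\eps$ for the rest of the paper.

\subsection{Path systems}

\begin{definition}
A \emph{path system} is a $\Gamma$-invariant analytic subset $\cP$ of $C([0,1],\HH)\times Y$ whose fibres $\cP_y$ are closed under taking subpaths. It is \emph{large} if for some $i$, and for all $y$ in a set of measure at least $1/2$, there is an $\alpha_i$-line all of whose compact subpaths belong to $\cP_y$. We put
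\begin{align*}
h_n(\cP)&=\mu\{y:\cP_y\text{ contains a horizontal crossing of }R_n\},\\
v_n(\cP)&=\mu\{y:\cP_y\text{ contains a vertical crossing of }R_n\}.
\end{align*}
\end{definition}

The sets being measured are analytic and hence $\mu$-measurable. Replacing $R_n$ by a $\Gamma$-translate does not change their measures. The group $G$ acts on path systems, and it preserves largeness because its elements have finite displacement. Note that $h_{n+1}(f\cP)=h_n(\cP)$ and $v_{n+1}(f\cP)=v_n(\cP)$.

Strong ergodicity enters the proof only through the following lemma.

\begin{lemma}\label{lem:expand}
The sequence $h_n(\cP)$ is non-increasing and $v_n(\cP)$ is non-decreasing. For each $\eta>0$ there is a positive integer $m=m(\eta)$ such that, for all $\cP$ and $n$,
\[h_n(\cP)\geq\eta\ \Rightarrow\ h_{n-m}(\cP)>1-\eta,\qquad v_n(\cP)\geq\eta\ \Rightarrow\ v_{n+m}(\cP)>1-\eta.\]
\end{lemma}

\begin{proof}
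Let $H_n,V_n\subset Y$ be the sets with measures $h_n,v_n$ in the definition. By \eqref{eq:markov} and equivariance, $K^{-1}H_{n+1}\subset H_n$ and $KV_n\subset V_{n+1}$. Monotonicity follows since $1\in K$. As $K$ also generates $\Gamma$, strong ergodicity gives $\theta>0$ such that $\mu(KA)$ and $\mu(K^{-1}A)$ are at least $\mu(A)+\theta$ whenever $\eta\leq\mu(A)\leq1-\eta$. Any $m>1/\theta$ will do.
\end{proof}

\begin{convention*}
A constant is \emph{uniform} if it depends only on the function $m(\cdot)$ and on fixed choices made on $S$. For $\kappa$-expanding covers, with the normalised counting measure on the fibre, $m(\cdot)$ can be chosen to depend only on $\kappa$.
\end{convention*}

\begin{lemma}\label{lem:dich}
If $\cP$ is large, then for every $n$ we have $h_n(\cP)\geq\eps$ or $v_{n+1}(\cP)\geq\eps$.
\end{lemma}

\begin{proof}
After applying $f^{-n}$ we may assume that $n=0$. Suppose that both inequalities fail. Let $A_e$ be the set of $y$ for which no path of $\cP_y$ crosses $\Sigma_e$ widthwise. Then $\mu(A_e)>1-\eps$. By Lemma~\ref{lem:perc} and largeness, for some $y$ there are both a $\beta_i$-geodesic of open cells and an $\alpha_i$-line $q$ whose compact subpaths lie in $\cP_y$.

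The union of the arcs $\rho_e$ along the geodesic contains a $\beta_i$-line. By Lemma~\ref{lem:push} we can move $q$ off this union by a bounded distance. This contradicts \eqref{eq:link}.
\end{proof}

\section{A hyperbolic graph of leafwise curves}\label{sec:graph}

A simple closed curve in $S$ has a preimage in $\HH\times Y$, which we call its \emph{lift}. Let $X$ be the $G$-orbit of the lift $x_0$ of $\alpha_1$. We call its elements \emph{leafwise curves}. It contains the lift of every smooth curve isotopic to $\alpha_1$. In particular each element of $X$ is disjoint from another one.

For $x\in X$ let $x_y\subset\HH$ be its fibre over $y$. We also regard $x$ as the path system consisting of all paths in the sets $x_y$. This system is large, since $x_0$ is.

\subsection{The height function}
For $x\in X$ define
\[t(x)=\max\{n\in\Z:h_n(x)\geq\eps\}.\]

\begin{lemma}\label{lem:height}
The height $t(x)$ is well defined, and $t(fx)=t(x)+1$. Moreover:
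\begin{enumerate}
\item[(i)] If $x$ is the lift of a given curve in $S$, then $|t(x)|$ is bounded independently of $Y$.
\item[(ii)] If $x,x'\in X$ are disjoint, then $|t(x)-t(x')|\leq m(\eps)+1$.
\item[(iii)] Let $0<\eta\leq\eps$ and $\ell=2m(\eta)+3$. Then
\begin{align*}
h_n(x)>1-\eta\ \text{ and }\ v_n(x)<\eta&\qquad\text{for }n\leq t(x)-\ell,\\
v_n(x)>1-\eta\ \text{ and }\ h_n(x)<\eta&\qquad\text{for }n\geq t(x)+\ell.
\end{align*}
\end{enumerate}
\end{lemma}

\begin{proof}
Write $x=gx_0$. The sets $g_y^{-1}R_0$ lie in a fixed compact subset of $\HH$. By uniform continuity, a crossing of $R_0$ in $x_y$ pulls back under $g_y$ to an arc of $(x_0)_y$ whose length is bounded below. So the number of pairwise disjoint crossings of $R_0$ in $x_y$ is at most a constant $C_x$ independent of $y$.

The rectangles $\gamma^{-1}R_n$ with $\gamma\in K^n$ are disjoint. By \eqref{eq:markov}, a horizontal crossing of any of them contains one of $R_0$. Integrating over $Y$ gives $|K^n|\,h_n(x)\leq C_x$ for $n\geq0$. In the same way $|K^n|\,v_{-n}(x)\leq C_x$. Together with Lemma~\ref{lem:dich}, these estimates show that $t(x)$ is well defined and prove (i). The formula for $t(fx)$ is immediate.

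Let $x'\in X$ be disjoint from $x$. Since horizontal and vertical crossings meet,
\[h_n(x)+v_n(x')\leq1\quad\text{and}\quad h_n(x')+v_n(x)\leq1\]
for all $n$. Let $m=m(\eta)$, and suppose that $h_n(x)\geq\eta$. Then $h_{n-m}(x)>1-\eta$, so $v_{n-m}(x')<\eta\leq\eps$. Lemma~\ref{lem:dich} gives $h_{n-m-1}(x')\geq\eps$. Taking $\eta=\eps$ and $n=t(x)$, and using symmetry, we obtain (ii). For general $\eta$, Lemma~\ref{lem:expand} now gives $h_{n-2m-1}(x')>1-\eta$. Hence
\begin{equation}\label{eq:excl}
h_n(x)\geq\eta\ \Rightarrow\ v_{n-2m-1}(x)<\eta.
\end{equation}
By definition $h_{t(x)}(x)\geq\eps$, and by Lemma~\ref{lem:dich} we have $v_{t(x)+2}(x)\geq\eps$. So (iii) follows from Lemma~\ref{lem:expand} and \eqref{eq:excl}.
\end{proof}

For $g\in G$ put $t_g(x)=t(g^{-1}x)$. Note that $t_{gf^n}=t_g-n$.

\begin{proposition}\label{prop:nosquare}
There is a uniform integer $L>m(\eps)$ such that, for any $g,g'\in G$, at least one of the four sets
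\[\{x\in X:\ \pm t_{g'}(x)\geq L,\ \ \pm t_g(x)\geq L\}\]
is empty.
\end{proposition}

\begin{proof}
We may assume that $g'=1$. Suppose that there are curves $x_{++}$, $x_{+-}$, $x_{-+}$, $x_{--}$ in the four sets, where the first sign refers to $t$ and the second to $t_g$. We derive a contradiction when $L$ exceeds a uniform constant.

\smallskip\noindent\textbf{Splicing two curves.} Let $x=x_{++}$ and $x'=x_{+-}$. For large $L$, Lemma~\ref{lem:height} gives
\[h_1(g^{-1}x)>1-\eps\quad\text{and}\quad v_0(g^{-1}x')>1-\eps.\]
Consider the cells $e$ over $\alpha_1\cup\beta_1$. If $e$ is a vertex, call it open for $y$ when $x_y$ contains a lengthwise crossing of $g_y(P_e)$. If $e$ is an edge, make the same definition with $x'_y$. Each cell is open with probability greater than $1-\eps$.

For each open cell choose such a crossing $\lambda_e(y)$. For each incident pair of open cells choose a common point of the two crossings, using (S3), and call it a \emph{switch}. Since $\Gamma$ acts freely on cells, we can make these choices on orbit representatives by the Jankov--von Neumann selection theorem and extend them equivariantly. After discarding an invariant null subset of $Y$, the choices are Borel.

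Let $\cN_y$ consist of the finite concatenations of paths in the images of the $\lambda_e(y)$ that change from one cell to another only at switches. This defines a path system $\cN$. It is large, by Lemma~\ref{lem:perc} and because $g$ has finite displacement. A path of $\cN_y$ that meets no switch lies entirely in $x_y$ or entirely in $x'_y$.

Let $c_1$ be the number of incident vertex--edge pairs in $\Theta$. For every $n$, the expected number of switches in $R_n$ is at most $c_1$. Indeed, if $p(y)$ is the switch of one incident pair of cells, then the $\Gamma$-orbit of this pair contributes at most
\[\sum_{\gamma\in\Gamma}\mu\{y:\gamma\,p(\gamma^{-1}y)\in R_n\}=\sum_{\gamma\in\Gamma}\mu\{y:p(y)\in\gamma^{-1}R_n\}\leq1.\]

\smallskip\noindent\textbf{The spliced system is horizontal.} Let $m=m(\eps)$. Choose a positive integer $r$ such that $J=|K^r|$ exceeds $2c_1/\eps$. By \eqref{eq:markov}, a vertical crossing of $R_{m+1}$ contains vertical crossings of the $J$ disjoint rectangles $\gamma^{-1}R_{m+1+r}$ with $\gamma\in K^r$. If $R_{m+1}$ contains fewer than $J$ switches, then one of these subpaths meets no switch. By Markov's inequality,
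\[v_{m+1}(\cN)\leq\frac{c_1}{J}+J\big(v_{m+1+r}(x)+v_{m+1+r}(x')\big).\]
Both $t(x)$ and $t(x')$ are at least $L$. By Lemma~\ref{lem:height}(iii), the right-hand side is therefore less than $\eps$ once $L$ exceeds a uniform constant. Lemma~\ref{lem:dich} gives $h_m(\cN)\geq\eps$, and then Lemma~\ref{lem:expand} gives $h_0(\cN)>1/2$.

\smallskip\noindent\textbf{The contradiction.} Splice $x_{-+}$ and $x_{--}$ in the same way, but use the cells over $\alpha_2\cup\beta_2$. This gives a large path system $\cN'$ with
\[h_{-m-1}(\cN')\leq\frac{c_1}{J}+J\big(h_{-m-1-r}(x_{-+})+h_{-m-1-r}(x_{--})\big)<\eps.\]
Hence $v_{-m}(\cN')\geq\eps$ and $v_0(\cN')>1/2$. So for some $y$ a path of $\cN_y$ meets a path of $\cN'_y$. Applying $g_y^{-1}$, we contradict (S4).
\end{proof}

\subsection{Walls}
A \emph{wall} is an ordered pair $W=(W^-,W^+)$ consisting of the two sets $\{t_g\leq-L\}$ and $\{t_g\geq L\}$, in either order, for some $g\in G$. Proposition~\ref{prop:nosquare} says that no two walls \emph{cross}: one of the four sets $U^\pm\cap V^\pm$ is always empty.

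Write $U<V$ if $U^+\cup V^-=X$. This implies $U^-\subset V^-$ and $V^+\subset U^+$, and the relation is transitive. A \emph{chain} is a sequence $W_1<\dots<W_n$. For $A,B\subset X$, let $[A\,|\,B]$ be the supremum of the lengths of chains with $A\subset W_1^-$ and $B\subset W_n^+$, or zero if there are none. Reversing chains shows that this is symmetric. Define
\[d(x,x')=1+[x\,|\,x']\quad\text{for }x\neq x',\qquad d(x,x)=0.\]

\begin{theorem}\label{thm:hyp}
The function $d$ is a $G$-invariant metric on $X$, and it is hyperbolic with an absolute constant. Disjoint curves are at distance one, and
\begin{equation}\label{eq:lip}
|t_g(x)-t_g(x')|\leq2L\,d(x,x')\qquad\text{for all }g\in G.
\end{equation}
\end{theorem}

\begin{proof}
Consider a chain and a point $z\in X$. Then $z$ lies on the positive side of an initial part of the chain, and on the negative side of all the remaining walls except possibly the first. Thus $[x\,|\,x']\leq[x\,|\,z]+[z\,|\,x']+1$, which gives the triangle inequality.

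By Lemma~\ref{lem:height}(ii), no wall separates disjoint curves. If $g$ has small displacement, then $x_0$ and $gx_0$ are both disjoint from the lift of a fixed parallel copy of $\alpha_1$. Such elements generate $G$, so $d$ is finite. The walls $(\{t_g\leq n+2Lj\},\{t_g\geq n+2L(j+1)\})$ form a chain as $j$ increases, and this proves \eqref{eq:lip}.

For hyperbolicity we first explain how to join chains. Suppose that $U_1<U_2$ and $V_1<V_2$, and that the three sets
\[U_2^-\cap V_1^-,\qquad U_2^+\cap V_1^-,\qquad U_2^+\cap V_1^+\]
are non-empty. Then $U_1<V_2$. Otherwise some point would lie outside $U_1^+\cup V_2^-$, and hence in $U_2^-\cap V_1^+$, so that $U_2$ and $V_1$ would cross. It follows that a chain separating $x$ from $\{z,x'\}$ can be followed by a chain separating $\{x,z\}$ from $x'$, once we delete the last wall of the former and the first wall of the latter.

Now take four distinct points $x_1,\dots,x_4$. Let $e_i=[x_i\,|\,\{x_j:j\neq i\}]$, and write $m_{12|34}=[\{x_1,x_2\}\,|\,\{x_3,x_4\}]$, and similarly for the other two pairings. Walls that induce different pairings would cross, so at most one of these three numbers is non-zero. The quantities
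\[\Delta_{12}=e_1+e_2+m_{13|24}+m_{14|23}\]
and their analogues are therefore the distances between four points of a tree. We claim that
\[\Delta_{12}-4\leq[x_1\,|\,x_2]\leq\Delta_{12}+2.\]

For the upper bound, take a chain separating $x_1$ from $x_2$. Delete the at most two walls that have $x_3$ or $x_4$ on neither side, and sort the rest by the partition of the four points they induce.

For the lower bound we may assume that $m_{14|23}=0$. If $m_{13|24}\geq3$, join chains realising $e_1$, $m_{13|24}$ and $e_2$, using $z=x_3$ at the first junction and $z=x_4$ at the second. This loses at most four walls. If $m_{13|24}\leq2$, join the chains realising $e_1$ and $e_2$ directly.

So on any four points $d$ differs from a tree metric by at most five, which proves hyperbolicity.
\end{proof}

Let $\cX\supset X$ be the hyperbolic $G$-graph provided by Lemma~\ref{lem:hull}.

\section{Elements acting hyperbolically on $\cX$}\label{sec:elements}

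Choose a square $Q\subset R_0\cap R_1$ and a second square $Q'\subset R_1$. Let $\Delta\subset S$ be a closed disc that contains the image of $Q$ in its interior and misses the image of $Q'$. Fix a smooth curve $\zeta\subset S\setminus\Delta$ isotopic to $\alpha_1$. By Sard's theorem there is a disjoint parallel copy $\zeta'$ that is transverse to $f^n\zeta$ for every $n\in\Z$. From now on $x$ and $x'$ denote the lifts of $\zeta$ and $\zeta'$.

The curves $\zeta$ and $f\zeta$ are joined by a sequence of successively disjoint isotopic curves in $S$, so $d(x,fx)$ is uniformly bounded. By \eqref{eq:lip} we have $d(x,f^nx)\geq|n|/2L$. Thus $f$ is hyperbolic and $n\mapsto f^nx$ is a uniform quasi-geodesic. In particular a geodesic from $x$ to $f^nx$ is at uniformly bounded Hausdorff distance from $\{x,fx,\dots,f^nx\}$. The sequence $d(x,f^nx)$, $n\geq0$, is then additive up to a uniform error, so it differs by a uniformly bounded amount from $n\tau$ for some $\tau\geq1/2L$.

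For $N\geq1$ choose a rectangle near $Q$, over the interior of $\Delta$, that snakes horizontally across $Q$ in $N$ disjoint bands. The disc theorem gives $k=k_N\in\Diff_0(S)$, obtained from an isotopy supported in $\Delta$, that carries $Q$ to this rectangle. Thus
\begin{equation}\label{eq:snake}
\begin{gathered}
\text{every horizontal crossing of $kQ$ contains}\\
\text{$N$ disjoint horizontal crossings of $Q$.}
\end{gathered}
\end{equation}
Note that $kx=x$ and that $k$ is the identity on $Q'$. Uniform constants are not allowed to depend on $N$.

We show that inserting $k$ into the axis of $f$ creates no backtracking, but leaves a mark that no translate of that axis can match.

\begin{lemma}\label{lem:product}
The Gromov products $\langle f^{-p}x,kf^qx\rangle_x$ with $p,q\geq0$ are uniformly bounded.
\end{lemma}

\begin{proof}
We first check that $t(kf^jx)$ has a uniform lower bound for $j\geq0$. If $t(x)+j\geq1$, then $h_1(f^jx)\geq\eps$. A horizontal crossing of $R_1$ contains one of $Q'$. The latter is fixed by $k$ and crosses a translate of $R_0$ horizontally. So $h_0(kf^jx)\geq\eps$, that is, $t(kf^jx)\geq0$. The remaining values of $j$ are uniformly bounded by Lemma~\ref{lem:height}(i). For these we use \eqref{eq:lip} and $d(x,kf^jx)=d(x,f^jx)$.

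Let $D$ be the Gromov product in question. The geodesics from $x$ to $f^{-p}x$ and to $kf^qx$ stay uniformly close for a length $D$. So there are $i,j\geq0$ and a uniform $C$ with
\[d(f^{-i}x,kf^jx)\leq C\quad\text{and}\quad d(x,f^{-i}x)\geq D-C.\]
By \eqref{eq:lip} we get $t(x)-i\geq t(kf^jx)-2LC$. This bounds $i$, and therefore $D$.
\end{proof}

For the second assertion we need an intersection number. Let $\nu$ be the measure on $\HH\times Y$ obtained by integrating the counting measures of the planes $\HH\times\{y\}$ against $\mu$. Both $\Gamma$ and $G$ preserve $\nu$. For $z,z'\in X$ put
\[\iota(z,z')=\nu(z\cap z'\cap\Omega)\in[0,\infty],\]
where $\Omega$ is a Borel fundamental domain for $\Gamma$ in $\HH\times Y$. This does not depend on $\Omega$. Since $G$ takes fundamental domains to fundamental domains, $\iota$ is $G$-invariant. For lifts of two curves in $S$ it is their number of intersection points.

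\begin{lemma}\label{lem:corner}
For every $B$ there are positive integers $b$ and $N$, depending only on $B$ and on uniform constants, such that no $G$-translate of the orbit $\langle f\rangle x$ comes within distance $B$ of both $f^{-b}x$ and $k_Nf^bx$.
\end{lemma}

\begin{proof}
Suppose that $g\langle f\rangle x$ does. As $d(x,x')=1$, there are $z=gf^ix$ and $z'=gf^jx'$ within distance $B+1$ of $f^{-b}x$ and $kf^bx$ respectively. By \eqref{eq:lip},
\[t(z)\leq t(x)-b+2L(B+1),\qquad t(k^{-1}z')\geq t(x)+b-2L(B+1).\]
Using Lemma~\ref{lem:height}, fix $b$ so large that these inequalities force $v_0(z)>3/4$ and $h_1(k^{-1}z')>3/4$. This choice does not involve $N$. With probability at least $1/2$, the set $z_y$ then crosses $Q$ vertically and $z'_y$ crosses $kQ$ horizontally. By \eqref{eq:snake} they meet in at least $N$ points of $Q$. Since $Q$ projects injectively to $S$, we obtain $\iota(z,z')\geq N/2$.

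On the other hand $d(z,z')\leq2B+2+2d(x,f^bx)$. Hence $|i-j|$ is at most some $n_0$ that does not depend on $N$, and
\[\iota(z,z')=|f^{i-j}\zeta\cap\zeta'|\leq\max_{|n|\leq n_0}|f^n\zeta\cap\zeta'|<\infty.\]
This is a contradiction if $N$ is more than twice this maximum.
\end{proof}

Now consider
\[w=kf^{r}\,kf^{2r}\,kf^{4r}\in\Diff_0(S).\]
Let $\Lambda=\{0,1,3\}+7\Z$, and define points $z_n$ for $n\in\Lambda$ by
\[z_0=x,\qquad z_1=kf^rx,\qquad z_3=kf^rkf^{2r}x,\qquad z_{n+7}=wz_n.\]
Join consecutive points by geodesics to form a $w$-invariant broken geodesic $A$. Each side of $A$ is uniformly close to a translate of $\langle f\rangle x$. Each corner, together with its two neighbours, is a $G$-translate of
\[(f^{-p}x,\ x,\ kf^qx)\qquad\text{with }p,q\in\{r,2r,4r\}.\]

By Lemmas~\ref{lem:broken} and~\ref{lem:product}, there are uniform constants $r_0$ and $C_0$ such that the following holds for all $r\geq r_0$ and all $N$. The element $w$ is hyperbolic with $C_0$-quasi-axis $A$. Moreover, if $A[n,n']$ denotes the subpath from $z_n$ to $z_{n'}$ for $n<n'$, then
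\begin{equation}\label{eq:dist}
(r\tau-C_0)(n'-n)\leq d(z_n,z_{n'})\leq\big|A[n,n']\big|\leq(r\tau+C_0)(n'-n).
\end{equation}

Given $b\leq r$, each corner has two \emph{markers}, namely the corresponding translates of $f^{-b}x$ and $kf^bx$. They are uniformly close to the two sides at that corner, and they lie at distance $d(x,f^bx)$ from the corner.

\section{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $A_f$ be the union of the $\langle f\rangle$-translates of a geodesic from $x$ to $fx$. Both $A_f$ and $A$ are uniform quasi-geodesics, so the constant $B_0$ of Theorem~\ref{thm:BF} is uniform. Suppose that a translate of $A[-4,1]$ lies in the $B_0$-neighbourhood of $A_f$. Then a translate of $\langle f\rangle x$ comes within a uniform distance $B$ of both markers of $z_0$, whatever the values of $N$ and $b\leq r$.

Choose $b$ and $N$ by applying Lemma~\ref{lem:corner} to this $B$, and take $r\geq\max\{r_0,b\}$. Then there is no such translate, and Theorem~\ref{thm:BF} applies to $w$ and $f$. Both lie in $\Diff_0(S)$, which proves the first statement. In the smooth case we have $\Diff_0(S)<\Diff_0(M,\F)<G$, and the second statement follows by restriction.
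\end{proof}

\subsection{A minimal foliation by planes}
Consider the elements of $\Diff_0(M,\F)$ that are compactly supported in a foliation chart $\R^2\times\R^q$ and preserve its plaques. They generate the group \cite{Ryb}, and the \emph{fragmentation norm} is the associated word norm.

\begin{proof}[Proof of Corollary~\ref{cor:planes}]
Let $F$ be the quadratic form $X_1^2+X_2^2-\sqrt2X_3^2$. The group $\SO(F;\Z[\sqrt2])$ is a cocompact lattice in $\SO(2,1)$. A suitable finite-index subgroup $\Gamma$ is therefore the fundamental group of a closed oriented hyperbolic surface. The Galois conjugate of $F$ is positive definite, so $\Gamma$ embeds in $\SO(3)$ as a group of matrices with algebraic entries. The image is dense, because proper closed subgroups of $\SO(3)$ are virtually abelian.

Bourgain--Gamburd \cite{BG} proved that a finitely generated dense subgroup of $\SU(2)$ with algebraic entries has a spectral gap on $L^2(\SU(2))$. Applying this to the preimage of $\Gamma$, we see that the action of $\Gamma$ on $Y=\SO(3)$ by left translations is strongly ergodic for Haar measure. The action is also analytic, free and minimal. Its suspension is thus a closed $5$-manifold foliated by dense planes. Theorem~\ref{thm:main} gives a homogeneous quasi-morphism $\varphi$ on $G$ that is non-zero on $\Diff_0(M,\F)$, so this group is not uniformly perfect.

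Let $g$ be one of the generators above, supported in $D\times E\subset\R^2\times\R^3$ with $D$ a disc and $E$ compact. Choose a compactly supported plaque-preserving homeomorphism $\psi$ of the chart such that $\psi^n(D\times E)=D_n\times E$ for $n\geq0$, where the $D_n$ are disjoint discs shrinking to a point. Then $\hat g=\prod_{n\geq0}\psi^ng\psi^{-n}$ is a homeomorphism, and $g=\hat g\psi\hat g^{-1}\psi^{-1}$. Both $\hat g$ and $\psi$ lie in $G$, by the Alexander trick in each plaque. The same applies to every power of $g$, so $\varphi(g)=0$. Hence $|\varphi|$ is at most $D(\varphi)$ times the fragmentation norm, which must be unbounded.
\end{proof}

\subsection{Expanding covers}
To obtain a bound that does not depend on the cover, we use the asymmetry of the set $\Lambda$.

\begin{proof}[Proof of Theorem~\ref{thm:covers}]
Let $Y$ be the fibre of a $\kappa$-expanding cover $S'$. Then $M=S'$ and $G=\Homeo_0(S')$, and uniform constants depend only on $\kappa$ and the choices made on $S$.

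Put $\sigma=A[-4,10]$ and $o=z_{-4}$, so that $\sigma$ runs from $o$ to $w^2o$. Fix an integer $\omega\geq28C_0+1$, and assume that $r$ is large enough that $|\sigma|\geq2\omega$. By Lemma~\ref{lem:fuj}, the quasi-morphism $\varphi=c_\sigma-c_{\sigma^{-1}}$ has uniformly bounded defect. The subpath of $A$ from $o$ to $w^{2n}o$ consists of $n$ translates of $\sigma$. By \eqref{eq:dist}, its length exceeds $d(o,w^{2n}o)$ by at most $28C_0n$. Hence
\[c_\sigma(w^{2n})\geq n.\]

We claim that $c_{\sigma^{-1}}(w^{2n})=0$ for suitable uniform choices of $b$, $N$ and $r$. Otherwise a $(2,4\omega)$-quasi-geodesic $\pi$ from $o$ to $w^{2n}o$ contains a translate $g\sigma^{-1}$. The path $\pi$ is uniformly close to $A$. So for $j\in\{0,1,3\}$, the images under $g$ of the two markers of $z_j$ are uniformly close to two points of $A$.

If these two points lay on the same side of $A$, then a translate of $\langle f\rangle x$ would come within a uniform distance $B$ of both markers. Choose $b$ and $N$ by Lemma~\ref{lem:corner} to exclude this, and take $r\geq b$. Then some corner $z_{p_j}$ lies between the two points. As $A$ is a uniform quasi-geodesic,
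\[d(gz_j,z_{p_j})\leq C_1\qquad(j=0,1,3)\]
for a uniform constant $C_1$ that does not depend on $r$.

Now fix $r$ much larger than $L(C_0+C_1)$ and the other uniform constants above, recalling that $\tau\geq1/2L$. Then \eqref{eq:dist} forces $|p_0-p_1|=1$ and $|p_1-p_3|=2$. The points $gz_3$, $gz_1$, $gz_0$ are far apart and occur in this order along $\pi$, so $p_3<p_1<p_0$. Thus $p_1-2$, $p_1$ and $p_1+1$ all lie in $\Lambda$. The last two conditions give $p_1\equiv0\pmod7$, and then $p_1-2\notin\Lambda$. This contradiction proves the claim.

The homogenisation of $\varphi$ therefore takes a value at least $1/2$ on $w$ and has uniformly bounded defect. By \eqref{eq:bavard}, $\scl(w)$ has a uniform positive lower bound in $G$. Since $N$ and $r$ are uniform, the diffeomorphism $w$ of $S$ is the same for all $\kappa$-expanding covers.
\end{proof}

\begin{thebibliography}{BHW22}

\bibitem[AL91]{AL}
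S.~Adams and R.~Lyons, \emph{Amenability, Kazhdan's property and percolation for trees, groups and equivalence relations}, Israel J. Math. \textbf{75} (1991), 341--370.

\bibitem[BF02]{BF}
M.~Bestvina and K.~Fujiwara, \emph{Bounded cohomology of subgroups of mapping class groups}, Geom. Topol. \textbf{6} (2002), 69--89.

\bibitem[B\"ok26]{Boke}
L.~B\"oke, \emph{Non-orientable surfaces have stably unbounded homeomorphism group}, arXiv:2602.10707.

\bibitem[BG12]{BG}
J.~Bourgain and A.~Gamburd, \emph{A spectral gap theorem in $\SU(d)$}, J. Eur. Math. Soc. \textbf{14} (2012), 1455--1511.

\bibitem[BHW22]{BHW}
J.~Bowden, S.~Hensel and R.~Webb, \emph{Quasi-morphisms on surface diffeomorphism groups}, J. Amer. Math. Soc. \textbf{35} (2022), 211--231.

\bibitem[BH99]{BH}
M.~Bridson and A.~Haefliger, \emph{Metric spaces of non-positive curvature}, Springer, 1999.

\bibitem[BIP08]{BIP}
D.~Burago, S.~Ivanov and L.~Polterovich, \emph{Conjugation-invariant norms on groups of geometric origin}, in: Groups of diffeomorphisms, Adv. Stud. Pure Math. \textbf{52} (2008), 221--250.

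\bibitem[Cal09]{Cal}
D.~Calegari, \emph{scl}, MSJ Memoirs \textbf{20}, Mathematical Society of Japan, 2009.

\bibitem[Fuj98]{Fuj}
K.~Fujiwara, \emph{The second bounded cohomology of a group acting on a Gromov-hyperbolic space}, Proc. London Math. Soc. \textbf{76} (1998), 70--94.

\bibitem[Fuk12]{Fuk}
K.~Fukui, \emph{Commutator length of leaf preserving diffeomorphisms}, Publ. Res. Inst. Math. Sci. \textbf{48} (2012), 615--622.

\bibitem[FY22]{FY}
K.~Fukui and T.~Yagasaki, \emph{Boundedness of bundle diffeomorphism groups over a circle}, arXiv:2209.07848.

\bibitem[Gen19]{Gen}
A.~Genevois, \emph{Hyperbolicities in CAT(0) cube complexes}, Enseign. Math. \textbf{65} (2019), 33--100.

\bibitem[GH90]{GH}
\'E.~Ghys and P.~de la Harpe (eds.), \emph{Sur les groupes hyperboliques d'apr\`es Mikhael Gromov}, Birkh\"auser, 1990.

\bibitem[H\"ag97]{Hag}
O.~H\"aggstr\"om, \emph{Infinite clusters in dependent automorphism invariant percolation on trees}, Ann. Probab. \textbf{25} (1997), 1423--1436.

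\bibitem[JL26]{JL}
Y.~Jia and Y.~Long, \emph{Fine projection complex and subsurface homeomorphisms with positive stable commutator length}, arXiv:2604.12974.

\bibitem[Lan13]{Lang}
U.~Lang, \emph{Injective hulls of certain discrete metric spaces and groups}, J. Topol. Anal. \textbf{5} (2013), 297--331.

\bibitem[LM18]{LM}
F.~Le Roux and K.~Mann, \emph{Strong distortion in transformation groups}, Bull. Lond. Math. Soc. \textbf{50} (2018), 46--62.

\bibitem[MR11]{MR}
I.~Michalik and T.~Rybicki, \emph{On the structure of the commutator subgroup of certain homeomorphism groups}, Topology Appl. \textbf{158} (2011); arXiv:1006.3269.

\bibitem[PSZ24]{PSZ}
H.~Petyt, D.~Spriano and A.~Zalloum, \emph{Hyperbolic models for CAT(0) spaces}, Adv. Math. \textbf{450} (2024).

\bibitem[PS17]{PS}
P.~Przytycki and A.~Sisto, \emph{A note on acylindrical hyperbolicity of mapping class groups}, in: Hyperbolic geometry and geometric group theory, Adv. Stud. Pure Math. \textbf{73} (2017), 255--264.

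\bibitem[Ryb95]{Ryb}
T.~Rybicki, \emph{The identity component of the leaf preserving diffeomorphism group is perfect}, Monatsh. Math. \textbf{120} (1995), 289--305.

\bibitem[Tsu08]{Tsu1}
T.~Tsuboi, \emph{On the uniform perfectness of diffeomorphism groups}, in: Groups of diffeomorphisms, Adv. Stud. Pure Math. \textbf{52} (2008), 505--524.

\bibitem[Tsu12]{Tsu2}
T.~Tsuboi, \emph{On the uniform perfectness of the groups of diffeomorphisms of even-dimensional manifolds}, Comment. Math. Helv. \textbf{87} (2012), 141--185.

\end{thebibliography}

\end{document}
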